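\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Lower Bounds for the Number of Balanced Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of balanced simplicial $(d-1)$-spheres with at most $n$ vertices is investigated.  For every $d \geq 4$ it is shown to be at least $2^{\Omega(n^2)}$, so that almost no balanced sphere is polytopal.  In dimensions three and four the exponent is optimal up to a logarithmic factor, and the number of shellable balanced spheres is found to be $2^{\Theta(n^2)}$.  Furthermore, a lower bound of $2^{\Omega(n^k)}$ is obtained whenever $k \geq 2$ and $d \geq k(k+1)$.
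\end{abstract}

\section{Introduction}

A basic way to compare two classes of simplicial spheres is to count their members.  Fix $d \geq 4$ and consider $(d-1)$-dimensional spheres with at most $n$ vertices, up to isomorphism.  By results of Goodman and Pollack \cite{GP} and Alon \cite{Al}, only $2^{O(n\log n)}$ of them are boundaries of convex polytopes.  For arbitrary spheres, Stanley's Upper Bound Theorem \cite{S75} gives the much larger estimate $2^{O(n^{\lfloor d/2\rfloor}\log n)}$.

Kalai \cite{K88} shows that the larger estimate is close to the truth by constructing $2^{\Omega(n^{\lfloor (d-1)/2\rfloor})}$ spheres.  His bound does not separate spheres from polytopes when $d=4$; that case is due to Pfeifle and Ziegler \cite{PZ}.  Nevo, Santos, and Wilson \cite{NSW} raise the lower bound to $2^{\Omega(n^{\lfloor d/2\rfloor})}$, and Yang \cite{Y} proves that their spheres are shellable.  Novik and Zheng \cite{NZ} take up the same counting problem for neighborly spheres.

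Here we consider the problem for \textit{balanced} spheres in the sense of Stanley \cite{S79}, that is, for $(d-1)$-spheres whose graphs are $d$-colorable.  Much of the theory of spheres has a balanced counterpart, including lower bound theorems \cite{KN} and local moves \cite{IKN}, and small balanced spheres with remarkable properties have been found by Zheng \cite{Z} and Venturello \cite{V}.  The known ways of producing many spheres, however, do not preserve a $d$-coloring.  Barycentric subdivision restores the coloring, but it spends one vertex on every face, and the large counts are lost.  We know of no published lower bound for balanced spheres that exceeds the polytopal upper bound $2^{O(n \log n)}$.

Our first result (Theorem \ref{three}) is a construction of $2^{\Omega(n^2)}$ shellable balanced $3$-spheres.  It shows that almost all balanced $(d-1)$-spheres are non-polytopal for each $d \geq 4$.  In dimensions three and four, it determines the logarithm of the number of balanced spheres up to a factor of order $\log n$, and that of shellable balanced spheres up to a constant factor (Corollary \ref{sharp}).

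The most familiar balanced spheres, such as order complexes and Coxeter complexes, are determined by their graphs, so there are at most $2^{O(n^2)}$ of them in any dimension.  Joins do not help to pass this quadratic barrier, since they only add exponents.  Our second result (Theorem \ref{high}) shows that no fixed power of $n$ is a barrier: there are $2^{\Omega(n^k)}$ balanced $(d-1)$-spheres as soon as $d \geq k(k+1)$.  The power obtained is about $\sqrt{d}$, whereas the upper bound allows $\lfloor d/2 \rfloor$.  Thus we do not determine the order of growth for $d \geq 6$.

As in \cite{PZ} and \cite{NSW}, we obtain many spheres from a single sphere containing many balls, each of which can be triangulated in two ways.  The use of disjoint diagonal bands between two paths in Section \ref{sec3} is adapted from \cite{NSW}.  In Section \ref{sec4}, the two triangulations are complementary parts of the boundary of a cross-polytope, as in the cross-flips of Izmestiev, Klee, and Novik \cite{IKN}.

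Section \ref{notation} fixes terminology and collects the known results that we use.  Section \ref{sec3} explains how to bind balls with a common boundary into a sphere and treats dimension three (Theorem \ref{three}).  Section \ref{sec4} iterates the binding to obtain the bounds in higher dimensions (Theorem \ref{high}).

\section{Notation and Definitions} \label{notation}

All simplicial complexes are finite and contain the empty face, and $[k] = \{1,\ldots,k\}$.  The \textit{link} of a face $F$ of $\Delta$ is $\lk_{\Delta}F = \{G \in \Delta : G \cap F = \emptyset,\ G \cup F \in \Delta\}$.  For a set $W$ of vertices, $\Delta - W$ consists of the faces that are disjoint from $W$.  The join of two complexes is denoted by $\Gamma * \Delta$, and the cone over $\Delta$ with apex $z$ by $z * \Delta$.  A complex is \textit{flag} if every clique of its graph is a face.  A pure $(d-1)$-dimensional complex is \textit{shellable} if its facets can be listed so that each facet after the first meets the union of its predecessors in a pure $(d-2)$-dimensional complex.

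\begin{definition}
A coloring of the vertices of a complex is \textbf{proper} if the two ends of every edge receive different colors.  A $(d-1)$-dimensional complex is \textbf{balanced} if it has a proper coloring with $d$ colors.
\end{definition}

Let $b(d,n)$ be the number of isomorphism classes of balanced triangulations of the $(d-1)$-sphere with at most $n$ vertices, and let $b_{\mathrm{sh}}(d,n)$ count the shellable ones.  In asymptotic statements, $d$ is fixed and $n \to \infty$.  Suspension raises the dimension by one, adds two vertices, and preserves both balancedness and shellability.  On a fixed set of at most $n$ vertices, an isomorphism class contains at most $n! = 2^{O(n \log n)}$ complexes.  It will therefore be enough to construct many distinct complexes on one vertex set.

The upper bounds that we need are the following.

\begin{theorem} \label{upper}
Fix $d \geq 4$.  Up to isomorphism, the $(d-1)$-spheres with at most $n$ vertices include
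\begin{enumerate}
\item at most $2^{O(n^{\lfloor d/2\rfloor}\log n)}$ spheres in total;
\item at most $2^{O(n^{\lfloor d/2\rfloor})}$ shellable spheres; and
\item at most $2^{O(n \log n)}$ boundaries of polytopes.
\end{enumerate}
\end{theorem}

Indeed, such a sphere has $O(n^{\lfloor d/2\rfloor})$ facets \cite{S75}, which gives the first part \cite{K88}.  The second part then follows from the theorem of Benedetti and Ziegler \cite{BZ} that there are at most $2^{O(m)}$ shellable $(d-1)$-spheres with $m$ facets.  The third part is proved in \cite{GP} and \cite{Al}.

In our constructions, all balls and spheres are piecewise linear (PL).  A face of a ball $B$ is \textit{interior} if it does not lie in $\partial B$.  We use some standard facts from \cite{RS}.  A join of spheres is a sphere, and the join of a ball with a ball or a sphere is a ball.  A PL homeomorphism between the boundaries of two balls extends to the balls; hence two balls that meet exactly in their common boundary form a sphere.  Finally, deleting the interior faces of a full-dimensional ball $B$ from a sphere leaves a ball with boundary $\partial B$.  In particular, if $y$ is a vertex of a sphere $\Delta$, then $\Delta - y$ is a ball with boundary $\lk_{\Delta}y$.  These facts also give the following exchange principle.

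\begin{lemma} \label{exchange}
Let $B$ be a full-dimensional ball in a sphere $\Delta$, and let $B'$ be a ball with $\partial B' = \partial B = B' \cap \Delta$.  Replacing the interior faces of $B$ by those of $B'$ produces a sphere.
\end{lemma}

\section{Balanced 3-Spheres} \label{sec3}

Our aim in this section is to prove the following theorem.

\begin{theorem} \label{three}
For every $N \geq 3$, there are $2^{N^2}$ distinct shellable balanced $3$-spheres on a common set of $15N+4$ vertices.
\end{theorem}

We will first build the part of the sphere that is spanned by three of the colors, and add the fourth color class afterwards.  The second step works in every dimension.

\begin{definition}
A \textbf{book} is a sequence of $r$-dimensional balls $H_1, \ldots, H_N$, with $N \geq 3$, that have the same boundary $S$ and satisfy $H_s \cap H_t = S$ for $s \neq t$.  Its \textbf{binding} is the complex
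$$\bigcup_{t=1}^N z_t * (H_t \cup H_{t+1}),$$
where $z_1, \ldots, z_N$ are new vertices and indices are read modulo $N$.
\end{definition}

\begin{lemma} \label{bind}
The binding of a book of $r$-dimensional balls is an $(r+1)$-sphere.  It is balanced if $H_1 \cup \cdots \cup H_N$ is balanced.
\end{lemma}

\begin{proof}
Take new vertices $h_1, \ldots, h_N$, and extend the identity map of $S$ to a PL homeomorphism $H_t \to h_t * S$ for each $t$.  Coning over these maps gives a PL homeomorphism from the binding to the join of $S$ with the cycle $h_1,z_1,h_2,z_2,\ldots,h_N,z_N$, which is a sphere.  The vertices $z_t$ are pairwise non-adjacent, so they can all receive the same new color.
\end{proof}

\begin{lemma} \label{shell}
The binding of a book of $2$-dimensional balls is shellable.
\end{lemma}

\begin{proof}
Every $2$-ball is shellable, and every partial shelling of a $2$-sphere extends to a shelling \cite{DK}.  Hence, for each $t$, the sphere $H_t \cup H_{t+1}$ has a shelling that lists the triangles of $H_t$ first.  Order the facets $F \cup \{z_t\}$ of the binding by increasing $t$, and for fixed $t$ according to this shelling.

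Consider a facet $F \cup \{z_t\}$ other than the first.  If $F$ is not the first triangle of $H_t \cup H_{t+1}$, let $R$ be its intersection with the earlier triangles of that sphere.  Then $R$ is a nonempty union of edges.

Suppose that $t>1$ and $F \in H_t$, or that $t=N$ and $F \in H_1$.  Then $F$ lies in an earlier facet.  Our facet meets its predecessors in the union of $F$ and $z_t * R$, or in $F$ alone if $F$ is the first triangle.  In the remaining cases, either $t=1$, or $1<t<N$ and $F \in H_{t+1}$.  Here the intersection is $z_t * R$.  This is clear when $t=1$, and otherwise it holds because $F$ meets $H_1 \cup \cdots \cup H_t$ only in faces of $S \subset H_t$.  Thus the intersection is always pure of dimension two.
\end{proof}

It remains to find many books on a small set of vertices.

\begin{proof}[Proof of Theorem \ref{three}]
Put $M = 4N+1$, and take two disjoint paths
$$P = (p_0, p'_1, p_1, \ldots, p'_N, p_N) \quad\text{and}\quad Q = (q_0, q'_1, q_1, \ldots, q'_M, q_M).$$
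Give color $1$ to each $p_i$, color $2$ to each $q_j$, and color $3$ to all primed vertices.  Adding the edges $p_0q_0$ and $p_Nq_M$ yields a properly colored cycle $S$.  We write $Q[\alpha,\beta]$ for the part of $Q$ from $q_\alpha$ to $q_\beta$.

Let $\lambda$ be a lattice path with unit east and north steps from $(0,\alpha)$ to $(N,\beta)$, where $0<\alpha<\beta<M$.  To each step we assign two triangles:
\begin{align*}
(i-1,j) \to (i,j) &: \quad \{p_{i-1},p'_i,q_j\},\ \{p'_i,p_i,q_j\};\\
(i,j-1) \to (i,j) &: \quad \{p_i,q_{j-1},q'_j\},\ \{p_i,q'_j,q_j\}.
\end{align*}
When these are read along $\lambda$, each triangle after the first is attached to the preceding one along an edge and brings a new vertex.  They therefore form a disc, whose boundary consists of $P$, $Q[\alpha,\beta]$, and the edges $p_0q_\alpha$ and $p_Nq_\beta$.

We enlarge this disc using new vertices $u,v$ of color $1$ and $u',v'$ of color $3$.  At one end, add $u * Q[0,\alpha]$ and the cone with apex $u'$ over the $4$-cycle $p_0,q_0,u,q_\alpha$.  At the other end, add $v * Q[\beta,M]$ and the cone with apex $v'$ over the $4$-cycle $p_N,q_\beta,v,q_M$.  The result is a properly $3$-colored disc $H(\lambda)$ with boundary $S$.  Each of its interior faces contains one of $u,u',v,v'$ or an edge of the form $p_iq_j$, $p'_iq_j$, or $p_iq'_j$ with $(i,j) \in \lambda$.  Consequently, lattice paths with no points in common give a book, provided that each path is supplied with its own four new vertices.

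For $t \in [N]$, let $\lambda_t$ be a path from $(0,3t)$ to $(N,3t+N)$ that visits all of the points $(i,3t+i)$ with $0 \leq i \leq N$.  Between two consecutive such points it may go east and then north, or north and then east.  Every point $(i,j)$ of $\lambda_t$ satisfies $|j-i-3t| \leq 1$, so the paths $\lambda_1, \ldots, \lambda_N$ are disjoint however these $N^2$ choices are made.  By Lemmas \ref{bind} and \ref{shell}, the binding of $H(\lambda_1), \ldots, H(\lambda_N)$ is a shellable balanced $3$-sphere.  It has
$$(2N+1) + (8N+3) + 4N + N = 15N+4$$
vertices.  For $i,t \in [N]$, it contains the edge $p_iq_{3t+i-1}$ exactly when the $i$-th choice for $\lambda_t$ begins with an east step.  Hence different choices give different spheres.
\end{proof}

Taking suspensions and comparing with Theorem \ref{upper}, we obtain the following.

\begin{corollary} \label{sharp}
For every $d \geq 4$, we have $b_{\mathrm{sh}}(d,n) \geq 2^{\Omega(n^2)}$, and the proportion of polytopal spheres among the balanced $(d-1)$-spheres with at most $n$ vertices tends to zero.  If $d=4$ or $d=5$, then
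$$b_{\mathrm{sh}}(d,n) = 2^{\Theta(n^2)} \quad\text{and}\quad 2^{\Omega(n^2)} \leq b(d,n) \leq 2^{O(n^2 \log n)}.$$
\end{corollary}

\section{Lower Bounds in Higher Dimensions} \label{sec4}

We now show that every power of $n$ occurs in the exponent once the dimension is large enough.

\begin{theorem} \label{high}
Let $k \geq 2$ and $N \geq 3$.  There are $2^{N^k}$ distinct balanced spheres of dimension $k^2+k-1$ on a common set of $3k^2N + 2k(k-1)$ vertices, all with the same $(k-2)$-skeleton.
\end{theorem}

The plan is to start from a sphere of bounded size and apply the binding construction $k$ times, copying a different set of vertices each time.  This produces $N^k$ copies of part of the original sphere while using only $O(N)$ vertices.  The next definition records what is needed for the $k$ steps to be compatible.

\begin{definition}
A \textbf{$k$-frame} on a sphere $\Sigma$ consists of pairwise disjoint sets of vertices $V_1, \ldots, V_k$ and vertices $y_j \in V_j$ such that
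\begin{equation} \label{frame}
\lk_{\Sigma}y_j = \Sigma - V_j \qquad \text{for all } j \in [k].
\end{equation}
A set of vertices is \textbf{transversal} if it meets every $V_j$.
\end{definition}

Given a $k$-frame and $t = (t_1,\ldots,t_k) \in [N]^k$, we write $\Gamma_t$ for the copy of a complex or face $\Gamma$ in which each vertex $v \in V_j$ is renamed $(v,t_j)$, for all $j$.  Vertices outside the sets $V_j$ keep their names.  We also take new vertices $z_{j,s}$, with $j \in [k]$ and $s$ read modulo $N$, and let $Z_t$ be the join of the $k$ zero-dimensional spheres with vertex sets $\{z_{j,t_j-1}, z_{j,t_j}\}$.

\begin{lemma} \label{copy}
Let $\Sigma$ be a balanced $(r-1)$-sphere with a $k$-frame, and let $Y = \Sigma - \{y_1,\ldots,y_k\}$.  Then
$$\Sigma(N) := \bigcup_{t \in [N]^k} Y_t * Z_t$$
is a balanced $(r+k-1)$-sphere.  A proper coloring is obtained by giving $(v,s)$ the color of $v$ and using one new color for each of the $k$ families $z_{j,1}, \ldots, z_{j,N}$.
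\end{lemma}

\begin{proof}
The complex $H = \Sigma - y_1$ is a ball with boundary $\lk_\Sigma y_1 = \Sigma - V_1$.  For $s \in [N]$, let $H_s$ be the copy of $H$ in which each $v \in V_1 \setminus \{y_1\}$ is renamed $(v,s)$.  Two copies meet exactly in $\Sigma - V_1$, so they form a book.  By Lemma \ref{bind}, its binding $\Sigma'$ is a balanced $r$-sphere.

We claim that $V_2,\ldots,V_k$ and $y_2,\ldots,y_k$ form a frame on $\Sigma'$.  None of these vertices has been renamed.  A face of $\Sigma'$ consists of the $s$-th copy of some $G \in H$, together with at most one of $z_{1,s-1}$ and $z_{1,s}$.  For $j \geq 2$, this face lies in $\lk_{\Sigma'}y_j$ if and only if $G \in \lk_{\Sigma}y_j$.  By (\ref{frame}), that happens if and only if the face avoids $V_j$.  This proves the claim.

We may therefore repeat the construction with $y_2, \ldots, y_k$ in turn.  The $j$-th step deletes $y_j$, makes $N$ copies of the other vertices of $V_j$, and joins the $s$-th copy of the resulting ball with the zero-dimensional sphere on $z_{j,s-1}$ and $z_{j,s}$.  After $k$ steps we reach $\Sigma(N)$.
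\end{proof}

The sets of a frame can be enlarged by subdividing edges.

\begin{lemma} \label{enlarge}
Let $\Sigma$ be a balanced sphere with a $k$-frame, let $w$ be a vertex outside $V_1 \cup \cdots \cup V_k$, and let $j \in [k]$.  Form $\Sigma'$ by subdividing the edge $wy_j$ into a path $w,p,q,y_j$.  Then $\Sigma'$ is a balanced sphere, and adding $w$ and $p$ to $V_j$ gives a $k$-frame on $\Sigma'$.
\end{lemma}

\begin{proof}
The edge $wy_j$ exists by (\ref{frame}); let $L$ be its link.  The faces of $\Sigma'$ are of two kinds.  The \textit{old} faces are the faces of $\Sigma$ that do not contain this edge.  The \textit{new} faces have the form $G \cup \rho$, where $G \in L$ and $\rho$ is a face of the path that contains $p$ or $q$.  Giving $p$ the color of $y_j$ and $q$ the color of $w$ shows that $\Sigma'$ is balanced.

The link of $y_j$ in $\Sigma'$ consists of the faces of $\Sigma - V_j$ that avoid $w$ and the faces $G \cup \{q\}$ with $G \in L$.  Since $L \subseteq \Sigma - V_j$, these are exactly the faces of $\Sigma'$ that avoid $V_j \cup \{w,p\}$.

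Now let $l \neq j$.  An old face lies in $\lk_{\Sigma'}y_l$ if and only if it lies in $\lk_{\Sigma}y_l$, that is, if and only if it avoids $V_l$.  A new face $G \cup \rho$ lies in $\lk_{\Sigma'}y_l$ if and only if $G \cup \{w,y_j\} \in \lk_{\Sigma}y_l$.  None of $w,p,q,y_j$ belongs to $V_l$, so this is again equivalent to avoiding $V_l$.
\end{proof}

The heart of the argument is an exchange in which every face removed and every face inserted is transversal.  We arrange $k^2$ colors in a square array.  The removed faces will be transversal because of its rows, and the inserted faces because of its columns.

\begin{lemma} \label{seed}
For every $k \geq 2$, there exist a balanced $(k^2-1)$-sphere $\Sigma$ with a $k$-frame and two $(k^2-1)$-balls $B$ and $B'$ with the following properties.
\begin{enumerate}
\item[\rm{(a)}] $B$ is a subcomplex of $Y = \Sigma - \{y_1,\ldots,y_k\}$.  The vertices of $B'$ belong to $Y$, and the coloring of $\Sigma$ is proper on $B'$.
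\item[\rm{(b)}] $\partial B' = \partial B = B' \cap \Sigma$.
\item[\rm{(c)}] All interior faces of $B$ and of $B'$ are transversal.
\item[\rm{(d)}] Each $V_j$ has $3k$ elements, and $\Sigma$ has $2k(k-1)$ further vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i,j \in [k]$, take three vertices $a_{ij}, w_{ij}, c_{ij}$ of color $(i,j)$, and put $F_i = \{w_{i1},\ldots,w_{ik}\}$.  Let $O_i$ be the boundary of the cross-polytope whose antipodal pairs are $\{a_{ij},w_{ij}\}$ for $j \in [k]$.  Removing the facet $F_i$ from $O_i$ leaves a ball $D_i$.  Its boundary consists of the proper subsets of $F_i$, so its interior faces are those that contain some $a_{ij}$.  Define $E_i$ in the same way, with $c_{ij}$ in place of $a_{ij}$.  Then $D_i \cup E_i$ is a $(k-1)$-sphere, and
$$\Sigma^0 := (D_1 \cup E_1) * \cdots * (D_k \cup E_k)$$
is a balanced $(k^2-1)$-sphere.

Set $y_j = c_{jj}$ and $V_j^0 = \{c_{jj}, w_{jj}, a_{j1},\ldots,a_{jk}\}$.  Both the link of $y_j$ in $D_j \cup E_j$ and the complex $(D_j \cup E_j) - V_j^0$ are equal to the boundary of the cross-polytope with antipodal pairs $\{c_{jl},w_{jl}\}$ for $l \neq j$.  Hence we have a $k$-frame on $\Sigma^0$.  For each ordered pair $i \neq j$ in turn, apply Lemma \ref{enlarge} to the vertex $w_{ij}$ and the index $j$.  Call the resulting sphere $\Sigma$.  Its frame satisfies
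\begin{equation} \label{rowcol}
V_j \supseteq \{a_{j1},\ldots,a_{jk}\} \cup \{w_{1j},\ldots,w_{kj}\}.
\end{equation}
We have $|V_j| = (k+2) + 2(k-1) = 3k$.  The remaining vertices are the $c_{ij}$ with $i \neq j$ and one vertex from each of the $k(k-1)$ subdivisions.  This gives (d).

Let $B = D_1 * \cdots * D_k$.  This is a full-dimensional ball in the sphere $O = O_1 * \cdots * O_k$.  Let $B'$ be the complementary ball, so that $B \cap B' = \partial B = \partial B'$.  The faces of $\Sigma^0$ that use only the vertices $a_{ij}$ and $w_{ij}$ are precisely the faces of $B$.  The same is true in $\Sigma$, because each subdivision removes only faces that contain some $y_j$ and inserts only faces that contain a new vertex.  Properties (a) and (b) follow.

An interior face of $B$ contains an interior face of every $D_j$.  It therefore meets $\{a_{j1},\ldots,a_{jk}\}$ for every $j$.  An interior face of $B'$ is a face of $O$ that is not in $B$, so it contains some $F_i$.  It therefore meets $\{w_{1j},\ldots,w_{kj}\}$ for every $j$.  In both cases (\ref{rowcol}) shows that the face is transversal.
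\end{proof}

With these lemmas in hand, we can count.

\begin{proof}[Proof of Theorem \ref{high}]
Take $\Sigma$, $B$, and $B'$ from Lemma \ref{seed}.  By Lemma \ref{copy}, $\Sigma(N)$ is a balanced sphere of dimension $k^2+k-1$.  Its number of vertices is
$$k(3k-1)N + kN + 2k(k-1) = 3k^2N + 2k(k-1).$$
For each $t \in [N]^k$, it contains the full-dimensional ball $B_t * Z_t$.  The ball $B'_t * Z_t$ has the same boundary $\partial B_t * Z_t$ and is properly colored.

An interior face of either ball contains $G_t$ for some interior face $G$ of $B$ or $B'$, respectively.  Since $G$ is transversal, $G_t$ contains a vertex $(v,t_j)$ with $v \in V_j$ for every $j$.  Hence such a face belongs to neither $Y_s * Z_s$ nor $B'_s * Z_s$ when $s \neq t$.  Moreover, by Lemma \ref{seed}(b), no interior face of $B'_t * Z_t$ belongs to $Y_t * Z_t$.

Now let $A$ be any subset of $[N]^k$, and replace $B_t * Z_t$ by $B'_t * Z_t$ for each $t \in A$, one at a time.  By the preceding paragraph, when we come to $t$, the ball $B_t * Z_t$ is still intact, and $B'_t * Z_t$ meets the current sphere exactly in its boundary.  Lemma \ref{exchange} thus applies at each step, and we end with a balanced sphere.  This sphere contains $B'_t * Z_t$ if and only if $t \in A$, so the $2^{N^k}$ choices of $A$ give distinct spheres.  Finally, every face removed or inserted has at least $k$ vertices.  Hence neither the vertex set nor the $(k-2)$-skeleton changes.
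\end{proof}

\begin{corollary} \label{power}
If $k \geq 2$ and $d \geq k(k+1)$, then $b(d,n) \geq 2^{\Omega(n^k)}$.  In particular, for $d \geq 12$, the proportion of flag complexes among the balanced $(d-1)$-spheres with at most $n$ vertices tends to zero.
\end{corollary}

\begin{proof}
Suspend the spheres of Theorem \ref{high} $d-k(k+1)$ times, and take $N$ as large as the bound of $n$ v
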